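# Superconvergence of period doubling cascades in nonlinear flat-topped maps

Claude

*Autonomous unpublished manuscript*

### Exact scaling laws and their breakdown beyond edge order three

**Abstract.** Uezu found the exact, doubly exponential rate of the period doubling cascade in trapezoid maps, and suggested that the flat top is its cause. We study nonlinear one-humped maps which leave a flat top like the $\ell$-th power of the distance, for any real $\ell\ge1$. No symmetry, expansion or sign of the Schwarzian derivative is assumed. Let $a_m$ be the doubling points and $a_c$ their accumulation point, and put $\epsilon_m=a_c-a_m$ and $\delta_m=(\epsilon_m-\epsilon_{m+1})/(\epsilon_{m+1}-\epsilon_{m+2})$. For $\ell\le3$ we prove that every transversal family obeys the universal relation
$$\lim_{m\to\infty}\frac{\delta_{m+2}^{\,\ell}}{\delta_{m+1}\,\delta_m^{2}}=\ell^{2\ell},$$
and that, up to exponentially small relative errors,
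$$\delta_m\simeq\begin{cases}\Gamma^{(-1)^m}\exp(\Theta\,2^m),&\ell=1,\\[2pt] \ell^{-2\ell/(3-\ell)}\exp(\Theta\lambda^m),\quad \lambda=\dfrac{1+\sqrt{1+8\ell}}{2\ell},&1<\ell<3,\\[2pt] \Theta\,3^{6m/5},&\ell=3,\end{cases}$$
where $\Theta,\Gamma>0$ depend on the map. For $\ell>3$ we prove $|\epsilon_m|\ge C^{-m}$, so superconvergence fails although the top is flat. We verify transversality for a class of concave families which contains the trapezoids. The scaling laws also hold for transversal cascades starting from any period $p$.

## 1. Introduction

For one-humped maps with a quadratic maximum, the ratios $\delta_m$ tend to Feigenbaum's constant [1]. Trapezoid maps behave differently: their cascades converge quadratically [2, 3]. Uezu [4] obtained the exact asymptotics. If the two sides have slopes $a$ and $-\gamma a$, then
$$\delta_m\sim\gamma^{(-1)^m/3}\,(a_c\gamma^{2/3})^{2^m}.\tag{1.1}$$

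The proof in [4] uses the fact that a renormalized trapezoid is again a trapezoid, so it requires straight sides. That paper suggests that superconvergence persists for other flat-topped maps, for instance those which expand uniformly outside a region containing the top. Superexponential scaling was later reported in limiter control [5]. We know of no proof for general curved sides, and of no scaling law for sides tangent to the top. This paper treats both.

Fix $U=[\alpha,\beta]\subset(0,1)$ with $b=\beta-\alpha>0$, and write $\|x\|$ for the distance from $x$ to $U$. A *flat-topped family of order* $\ell\ge1$ is a family
$$f_a(x)=\Psi_a\big(\varphi_a(x)^\ell\big),\qquad 0\le x\le1,\tag{1.2}$$
with $a$ in an open interval, such that:

- $\varphi_a=0$ on $U$ and $\varphi_a>0$ elsewhere;
- on each closed *branch* $[0,\alpha]$ and $[\beta,1]$, $\varphi_a(x)$ is $C^3$ in $(a,x)$ and $\varphi_a'\ne0$;
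- $\Psi_a(y)$ is $C^3$ in $(a,y)$ and $\Psi_a'<0$.

Thus $f_a$ falls from its top like a constant times $\|x\|^\ell$, and the constants at the two edges may differ. The basic example is $f_a=ah$ with
$$h(x)=\begin{cases}1-\left(\frac{\alpha-x}{\alpha}\right)^\ell,&0\le x\le\alpha,\\ 1,&x\in U,\\ 1-\left(\frac{x-\beta}{1-\beta}\right)^\ell,&\beta\le x\le1.\end{cases}\tag{1.3}$$
For $\ell=1$ these are the trapezoids of [4], with the parameter rescaled.

We call $a_c$ an *accumulation point* if the following holds. The map $f=f_{a_c}$ sends $[0,1]$ into itself, $f(0)=f(1)=0$, and the points $c_j=f^j(U)$, $j\ge1$, avoid $U$ and have the Metropolis–Stein–Stein sequence $R^{*\infty}=RLRRRLRL\cdots$.

Let $a_m$ be a parameter closest to $a_c$ for which $f_a^{2^{m-1}}(U)\subset U$. For trapezoids this is the onset of the $2^m$-cycle. In §3 we check that the loss of stability of the $2^{m-1}$-cycle has the same asymptotics. The family is *transversal* if
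$$Q=\sum_{j\ge0}\frac{\xi(c_j)}{(f^j)'(c_1)}\ne0,\qquad \xi=\partial_af_a\big|_{a=a_c},\quad c_0\in U.\tag{1.4}$$
Some such condition is needed, since a degenerate reparametrization changes the rate of convergence.

Section 2 contains estimates valid for every $\ell$. Sections 3 and 4 treat $\ell\le3$ and $\ell>3$. Section 5 proves transversality for concave families, and §6 deals with period $p$. The last section summarizes the results and compares them with related work.

Throughout, $c,C>0$ and $\vartheta\in(0,1)$ are constants which may change from line to line. We write $u_n\asymp v_n$ if $c\le u_n/v_n\le C$, and $u_n\simeq v_n$ if $u_n/v_n=1+O(\vartheta^n)$. Estimates are meant for large $n$.

## 2. Estimates for every order

Put
$$d_n=\|c_{2^n}\|,\quad e_n=\|c_{3\cdot2^n}\|,\quad \tau_n=c_1-f(c_{2^n}),\quad \sigma_n=c_1-f(c_{3\cdot2^n}),$$
and let $I^n_j$ be the interval with ends $c_j$ and $c_{j+2^n}$. The order of the $c_j$, relative to each other and to $U$, is determined by their symbolic sequences. It is therefore the same as for the quadratic map at its accumulation point [6, 7]. In particular:

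- The intervals $I^n_1,\dots,I^n_{2^n}$ are disjoint, and $f$ maps each onto the next, cyclically. The rightmost is $I^n_1$, the leftmost is $I^n_2$, and $U\subset I^n_{2^n}$.
- For $N=2^n$, the objects $c_N,c_{3N},c_{4N},U,c_{2N}$ occur in this order or its reverse. No $c_j$ lies strictly between $c_{3N}$ and $c_{4N}$.
- $\tau_{n+1}<\sigma_n<\tau_n$.

The function
$$\psi_n(t)=|f^{2^n-1}(c_1-t)-c_{2^n}|,\qquad0\le t\le\tau_n,$$
has positive derivative. Define $z_n$ and $z_n'$ by $\psi_n(z_n)=d_n$ and $\psi_n(z_n')=d_n+b$. Then
$$\psi_n(\tau_{n+1})=d_n-e_n,\qquad \tau_{n+1}<\sigma_n<z_n<z_n'<\tau_n.\tag{2.1}$$
We also put
$$r_n=(\tau_{n+1}/\tau_n)^{1/\ell},\qquad \bar r_n=(\sigma_n/\tau_n)^{1/\ell},$$
so that $r_n<\bar r_n<1$.

The first three lemmas adapt the standard cross-ratio and shortest interval arguments [7] to a flat top.

**Lemma 1.** Let $1\le k\le2^n$. Let $T_k\subset[0,c_1]$ be a closed interval containing $I^n_k$, whose interior contains no other $I^n_i$. Then there are intervals $T_j\supset I^n_j$ for $1\le j<k$, each lying in a branch, with $f(T_j)=T_{j+1}$. The interior of $T_j$ contains no $I^n_i$ with $i\ne j$, and $\sum_j|T_j|\le3$.

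**Proof.** Each branch is mapped homeomorphically onto $[0,c_1]$. So if $T_{j+1}\subset[0,c_1]$, we can pull it back by the branch containing $I^n_j$. If the interior of $T_j$ contained $I^n_i$ with $i\neq j$, that of $T_{j+1}$ would contain $I^n_{i+1}$, which is excluded inductively. For $j\ge2$, taking $i=1$ shows that $T_j\subset[0,c_1]$, so the induction continues. No $T_j$ extends beyond the neighbours of $I^n_j$, so almost every point lies in at most three of them. Q.E.D.

Write $g[x,y]=|g(x)-g(y)|/|x-y|$.

**Lemma 2.** Let $g=f^k$, and let $T$ be an interval such that each $f^j(T)$, $j<k$, lies in a branch.

(a) If $x,y,z\in T$ and $y$ is strictly between $x$ and $z$, then
$$|g'(y)|\ge e^{-C\Sigma}\,\frac{g[x,y]\,g[y,z]}{g[x,z]},\qquad \Sigma=\sum_{j<k}|f^jx-f^jy|\,|f^jy-f^jz|.$$

(b) Suppose that $\sum_{j<k}|f^jT|\le3$. Let $M\subset T$ be an interval such that both components of $gT\setminus gM$ have length at least $\kappa|gM|$. Then for $0\le j\le k$, both components of $f^jT\setminus f^jM$ have length at least $\kappa'|f^jM|$, and $|(f^j)'|$ varies on $M$ by a factor at most $1/\kappa'$. Here $\kappa'>0$ depends only on $f$ and $\kappa$.

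The proof is in Appendix A.

**Lemma 3.** $r_n\le1-c$.

**Proof.** Let $I^n_k$ be the shortest of the $I^n_j$. Note that
$$I^n_1=[c_1-\tau_n,\,c_1],\qquad I^n_{1+2^{n-1}}=[c_1-\tau_{n-1},\,c_1-\sigma_{n-1}].$$
If $k\le2$, the second interval has length at least $c\tau_n$, because $f$ is bi-Lipschitz on $I^1_1$.

If $k\ge3$, apply Lemma 1 to the convex hull of the two neighbours of $I^n_k$. By Lemma 2(b), $T_1$ extends at least $c\tau_n$ to the left of $I^n_1$. By Lemma 1, it does not extend beyond $c_1-\tau_{n-1}$.

In both cases $\tau_{n-1}\ge(1+c)\tau_n$. Q.E.D.

Hence $\tau_n$ and $d_n\asymp\tau_n^{1/\ell}$ decay at least exponentially. By (1.2), near each edge there is a constant $k_\pm>0$ such that $c_1-f(x)=k_\pm\|x\|^\ell(1+O(\|x\|))$ and $|f'(x)|=\ell k_\pm\|x\|^{\ell-1}(1+O(\|x\|))$. Since $c_{2^n}$, $c_{3\cdot2^n}$ and $c_{2^{n+2}}$ lie on the same side of $U$,
$$|f'(c_{2^n})|\simeq\frac{\ell\tau_n}{d_n},\quad |f'(c_{3\cdot2^n})|\simeq\frac{\ell\sigma_n}{e_n},\quad \frac{e_n}{d_n}\simeq\bar r_n,\quad \frac{d_{n+2}}{d_n}\simeq r_nr_{n+1}.\tag{2.2}$$

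**Lemma 4.** Let $M_n=[c_1-z_n,c_1]$.

(a) On $M_n$, the functions $|(f^j)'|$ for $j<2^n$, and $\|f^j(\cdot)\|$ for $j<2^n-1$, vary by a bounded factor.

(b) $\max_{j<2^n}|f^jM_n|\to0$.

(c) $\bar r_n\le1-c$, $\ z_n\asymp\sigma_n\asymp\tau_{n+1}$, and $\psi_n'\asymp d_n/\tau_{n+1}$ on $[0,z_n]$.

**Proof.** Lemma 1 applies with $k=2^n$ to the interval with ends $c_{2^{n+1}}$ and $c_{3\cdot2^{n-2}}$. Let $T$ be the part of $T_1$ which $f^{2^n-1}$ maps onto the convex hull of $U$ and $c_{3\cdot2^{n-2}}$.

The image of $M_n$ has length $d_n$. On one side of it lies $U$. On the other lies an interval of length $e_{n-2}-d_n$, which is at least $cd_n$ because $\sigma_{n-2}>\tau_{n-1}\ge(1+c)\tau_n$. So Lemma 2(b) applies. It gives (a), since $f^jT$ lies in a branch for $j<2^n-1$. It also gives
$$|f^jM_n|\le C|f^jU_n|,\qquad U_n=[c_1-z_n',\,c_1-z_n].$$

The points of $f^jU_n$ first enter $U$ at time $i=2^n-1-j$. Sets with different first entry times are disjoint, so $|f^jM_n|$ is uniformly small when $i$ is large. For bounded $i$, it tends to zero because $d_n\to0$ and the inverse branches are uniformly continuous. This proves (b).

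The case $j=0$ gives $\sigma_n<z_n\le(1-c)\tau_n$, that is, $\bar r_n\le1-c$. Hence $\psi_n(\tau_{n+1})\asymp d_n=\psi_n(z_n)$, and the rest of (c) follows from (a). Q.E.D.

We now derive the basic recursion. Put
$$H_n=|(f^{2^n})'(c_1)|,\qquad P_n=\psi_n'(\tau_{n+1})\,\psi_n'(\sigma_n)\,(\tau_{n+1}/d_n)^2.$$
By (2.2) and Lemma 4(c),
$$H_n\simeq\ell\,\psi_n'(0)\,\tau_n/d_n\asymp r_n^{-\ell},\qquad P_n\asymp1,\qquad \bar r_n\asymp r_n.\tag{2.3}$$

**Lemma 5.** We have
$$\frac{H_{n+2}}{H_{n+1}}\simeq\ell^2P_n\Big(\frac{\bar r_n}{r_n}\Big)^{\ell-1}\frac{r_{n+1}^{\ell-1}}{r_n^2},\tag{2.4}$$
$$r_{n+2}^\ell\asymp r_{n+1}r_n^2.\tag{2.5}$$

**Proof.** Let $N=2^n$. The left side of (2.4) is $\prod_{j=2N+1}^{4N}|f'(c_j)|$. Since $c_{2N+1}=c_1-\tau_{n+1}$ and $c_{3N+1}=c_1-\sigma_n$, it equals
$$\psi_n'(\tau_{n+1})\,|f'(c_{3N})|\,\psi_n'(\sigma_n)\,|f'(c_{4N})|\simeq\ell^2P_n\,\frac{\sigma_n}{\tau_{n+1}}\,\frac{d_n}{e_n}\,\frac{\tau_{n+2}}{\tau_{n+1}}\,\frac{d_n}{d_{n+2}}.$$
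Now (2.2) gives (2.4), and (2.3) then gives (2.5). Q.E.D.

Two sums control the dependence on the parameter:
$$S_n=\sum_{j=0}^{2^n-1}\frac1{|(f^j)'(c_1)|},\qquad K_n=\sum_{j=0}^{2^n-2}\frac{|(f^j)'(c_1)|}{\|c_{j+1}\|}.$$
We put $X_n=\tau_{n+1}K_n$.

**Lemma 6.** $S_{n+2}\le(1+Cr_{n+1}^\ell)S_{n+1}$ and $X_{n+2}\le Cr_nr_{n+1}(1+X_n+X_{n+1})$.

**Proof.** Cut the orbit at $c_{2N+1}$ and $c_{3N+1}$, as in Lemma 5. Both points belong to $M_n$. By Lemma 4(a), the sums started from them are comparable to $S_n$ and $K_n$. Also $\mu=|(f^N)'(c_{2N+1})|\asymp1/r_n$, by (2.2) and Lemma 4(c). Thus
$$S_{n+2}\le S_{n+1}+CH_{n+1}^{-1}(1+\mu^{-1})S_n,$$
$$K_{n+2}\le K_{n+1}+\frac{\psi_{n+1}'(0)}{d_{n+1}}+CH_{n+1}\Big(K_n+\frac{\psi_n'(\tau_{n+1})}{e_n}+\mu K_n\Big).$$
The first line gives the first claim. Since $\tau_{n+2}H_{n+1}\asymp\tau_{n+1}$, the second gives
$$\tau_{n+2}K_{n+2}\le X_{n+1}+C(1+X_n)/r_n.$$
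Multiply by $r_{n+2}^\ell$ and use (2.5). Q.E.D.

Let $s=a-a_c$ and $t\ge0$. Let $Y_n(s,t)$ be the position of $f_a^{2^n-1}(f_a(U)-t)$, measured from the edge of $U$ nearest to $c_{2^n}$ and counted positive outwards. Let $Q_n$ be the sum of the first $2^n$ terms of (1.4).

**Lemma 7.** Suppose that $\eta=(|s|+t)S_nK_n$ is smaller than a suitable constant. Then for $1\le j<2^n$, the point $f_a^{j-1}(f_a(U)-t)$ has the same symbol as $c_j$. Moreover,
$$Y_n=d_n+\psi_n'(0)\big[sQ_n-t+O\big(\eta(|s|+t)S_n\big)\big],\qquad \partial_tY_n=-\psi_n'(0)(1+O(\eta)).$$

The proof is in Appendix B.

## 3. The case $1\le\ell\le3$

Relation (2.5) alone would allow $r_n$ to stay bounded below, as it does for maps without a flat top. The next lemma excludes this. It uses the fact that $U$ keeps its length while $d_n\to0$.

**Lemma 8.** $\displaystyle P_n\ge(1-o(1))\Big(\frac{1-\bar r_n}{1-\bar r_n^{\,\ell}}\Big)^2$.

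**Proof.** Write $\psi=\psi_n$ and $\tau=\tau_n$, and let $0<t\le z_n$. Apply Lemma 2(a) to $f^{2^n-1}$ and the points $c_1$, $c_1-t$, $c_1-\tau$. The intervals $I^n_j$ are disjoint, so $\Sigma\le\max_j|f^jM_n|\to0$. Also $\psi(t)/\psi(\tau)\le d_n/b\to0$. Hence there are $\theta_n\to1$ such that
$$\frac{\psi'(t)}{\psi(t)}\ge\theta_n\,\frac{\tau}{t(\tau-t)}\qquad(0<t\le z_n).\tag{3.1}$$
Integrating from $t_1=\tau_{n+1}$ to $t_2=\sigma_n$ gives
$$\frac{\psi(t_2)}{\psi(t_1)}\ge\Big(\frac{t_2(\tau-t_1)}{t_1(\tau-t_2)}\Big)^{\theta_n}.$$
The base is bounded by Lemma 4(c), so replacing the exponent by $1$ costs a factor $1-o(1)$. Using (3.1) at $t_1$ and at $t_2$, we obtain
$$\psi'(t_1)\psi'(t_2)\ge(1-o(1))\Big(\frac{\psi(t_1)\,\tau}{t_1(\tau-t_2)}\Big)^2.$$
Finally, $\psi(t_1)\simeq d_n(1-\bar r_n)$ and $t_2/\tau=\bar r_n^{\,\ell}$. Q.E.D.

**Lemma 9.** Let $\ell\le3$. Then $r_n=O(\vartheta^n)$ and $X_n=O(\vartheta^n)$, and $S_n$ converges exponentially fast.

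**Proof.** Put $Z_n=H_{n+1}/r_n^2$. By (2.4), Lemma 8 and $\bar r_n>r_n$,
$$\frac{Z_{n+1}}{Z_n}\ge(1-o(1))\Big(\frac{\ell(1-\bar r_n)}{1-\bar r_n^{\,\ell}}\Big)^2\,r_{n+1}^{\,\ell-3}.$$
The fraction in parentheses is at least $1$. If $\ell<3$, the last factor is at least $1+c$, by Lemma 3. If $\ell=3$, the fraction equals $3/(1+\bar r_n+\bar r_n^2)\ge1+c$, by Lemma 4(c). In both cases $Z_n$ grows at least exponentially.

By (2.3) and (2.5),
$$Z_n\asymp r_{n+1}^{-\ell}r_n^{-2}\le(r_{n+1}r_n^2)^{-\ell}\asymp r_{n+2}^{-\ell^2}.$$
Hence $r_n=O(\vartheta^n)$. Lemma 6 now shows first that $S_n$ and $X_n$ are bounded, and then gives the stated rates. Q.E.D.

**Lemma 10.** Let $\ell\le3$ and $\rho_n=\tau_n/\tau_{n+1}$. Then $\psi_n'\simeq d_n/\tau_{n+1}$ uniformly on $[0,z_n]$, and
$$H_n\simeq\ell\rho_n,\qquad \rho_{n+2}^{\,\ell}\simeq\ell^{2\ell}\rho_{n+1}\rho_n^2.\tag{3.2}$$

**Proof.** By (1.2), $|f''/f'|\le C/\|x\|$. So Lemma 4(a) gives $|(\log\psi_n')'|\le CK_n$ on $[0,z_n]$. The oscillation of $\log\psi_n'$ there is therefore $O(X_n)=O(\vartheta^n)$. Also $\psi_n(\tau_{n+1})=d_n(1-O(r_n))\simeq d_n=\psi_n(z_n)$.

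This proves the first claim, and shows that $z_n\simeq\sigma_n\simeq\tau_{n+1}$. Hence $P_n\simeq1$, $\bar r_n\simeq r_n$ and $H_n\simeq\ell r_n^{-\ell}$. Then (2.4) becomes $r_{n+2}^\ell\simeq r_{n+1}r_n^2/\ell^2$. Since $\rho_n=r_n^{-\ell}$, this is (3.2). Q.E.D.

We can now pass to the parameter axis.

**Theorem 1.** Let $a_c$ be an accumulation point of a flat-topped family of order $1\le\ell\le3$. Then the series $Q$ converges absolutely. If $Q\neq0$, then $a_m$ exists for large $m$, and
$$\epsilon_m\simeq\frac{c_1-c_{2^m+1}}{Q},\qquad \delta_m\simeq\frac{|(f^{2^m})'(c_1)|}{\ell},\qquad \delta_{m+2}^{\,\ell}\simeq\ell^{2\ell}\,\delta_{m+1}\delta_m^2.\tag{3.3}$$
Moreover, with $\lambda=(1+\sqrt{1+8\ell})/(2\ell)$, there are $\Theta,\Gamma>0$ such that
$$\delta_m\simeq\begin{cases}\Gamma^{(-1)^m}\exp(\Theta\,2^m),&\ell=1,\\ \ell^{-2\ell/(3-\ell)}\exp(\Theta\lambda^m),&1<\ell<3,\\ \Theta\,3^{6m/5},&\ell=3.\end{cases}\tag{3.4}$$

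**Proof.** By Lemma 9, $Q$ converges absolutely and $Q_n-Q=O(\vartheta^n)$. Let $n=m-1$, $|s|\le2\tau_m/|Q|$ and $t\le2\tau_m$. Then $\eta=O(X_n)$ in Lemma 7. Together with Lemma 10, that lemma gives
$$\frac{Y_n(s,t)}{d_n}=1+\frac{sQ-t}{\tau_m}+O(\vartheta^m).\tag{3.5}$$
In this range $|Y_n|<b$, so $f_a^{2^n}(U)\subset U$ exactly when $Y_n(s,0)\le0$. The solution closest to $s=0$ therefore exists, and satisfies $-s\simeq\tau_m/Q$. Since $1/\rho_m=O(\vartheta^m)$, it follows that $\delta_m\simeq\rho_m$. Now (3.2) gives (3.3).

The numbers $u_m=\log\delta_m$ satisfy
$$\ell u_{m+2}-u_{m+1}-2u_m=2\ell\log\ell+O(\vartheta^m).$$
The characteristic roots are $\lambda$ and $\lambda'=-2/(\ell\lambda)$. The error term is absorbed by an exponentially small particular solution: sum backwards from infinity for a root of modulus at least $1$, and forwards otherwise. There are three cases.

- For $\ell=1$, the roots are $2$ and $-1$, and the constant term vanishes.
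- For $1<\ell<3$, we have $|\lambda'|<1<\lambda$, and the constant $-2\ell\log\ell/(3-\ell)$ solves the equation without the error term.
- For $\ell=3$, the roots are $1$ and $-2/3$, and $\frac65m\log3$ solves that equation.

In the first two cases the coefficient of $\lambda^m$ is positive, because $u_m\to+\infty$. This proves (3.4). Q.E.D.

Among the first $2^m$ symbols of $R^{*\infty}$, exactly $(2^{m+1}+(-1)^m)/3$ are $R$. For trapezoids, the second formula of (3.3) is therefore (1.1).

For $\ell>1$, the $2^{m-1}$-cycle remains stable for a short while after it leaves $U$. Let us check that this does not affect the result. Take $a$ between $a_m$ and $a_c$, and again put $n=m-1$. A point at distance $x$ outside the relevant edge is mapped to depth $t(x)\asymp x^\ell$ below the top. It is fixed by $f_a^{2^n}$ when $x=Y_n(s,t(x))$.

By Lemma 7 and (3.5), this equation has exactly one solution with $t\le2\tau_m$, and this solution continues the cycle. Since $x/d_n=O(r_n)$, it satisfies $t=\tau_m+sQ+O(\vartheta^m\tau_m)$. For $x>0$ its multiplier is negative, with modulus
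$$\asymp\psi_n'(0)\,t/x\asymp r_n^{-1}(t/\tau_m)^{1-1/\ell}.$$
The cycle is thus repelling unless $t/\tau_m=O(r_n)$. So it loses stability at a parameter with $a_c-a\simeq\epsilon_m$, and Theorem 1 holds for these parameters too.

## 4. The case $\ell>3$

Here (2.5) is contracting in logarithmic variables, and no transversality is needed.

**Theorem 2.** Let $a_c$ be an accumulation point of a flat-topped family of order $\ell>3$. Then $c\le r_n\le1-c$. There is a constant $C$ such that, for $|a-a_c|\le C^{-m}$, the first $2^m$ images of $U$ under $f_a$ avoid $U$ and have the symbols of $R^{*\infty}$. In particular,
$$|\epsilon_m|\ge C^{-m}.$$

**Proof.** By (2.5), $v_n=-\log r_n$ satisfies $\ell v_{n+2}\le v_{n+1}+2v_n+C_0$ for some $C_0$. If $B\ge C_0/(\ell-3)$ and $v_n,v_{n+1}\le B$, then $v_{n+2}\le B$. Hence $v_n$ is bounded.

It follows that $1/\tau_n$ grows at most exponentially. By Lemma 6, so do $S_n$ and $K_n$. For large $C$ and $|s|\le C^{-m}$, Lemma 7 therefore applies with $n=m$ and $t=0$. It shows that the first $2^m-1$ symbols are unchanged. The last one is also unchanged, because
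$$Y_m(s,0)/d_m=1+O(|s|S_m/\tau_{m+1})>0.$$
Q.E.D.

Thus, if $a_m\to a_c$, the ratios $|\delta_m|$ cannot tend to infinity.

## 5. Transversality of concave families

In this section $f_a=ah$ is a flat-topped family with $h(0)=h(1)=0$ and $h(U)=1$. Every such family has an accumulation point (Appendix C). We assume that $h$ is concave and has non-positive Schwarzian derivative outside $U$. The maps (1.3) satisfy both conditions.

Put $G_n(t)=c_1-f^{2^n}(c_1-t)$. This function decreases from $\tau_n$ to $0$ on $[0,z_n]$, vanishes on $[z_n,z_n']$, and increases on $[z_n',\tau_n]$. We have $G_{n+1}=G_n\circ G_n$, and
$$G_n(z_{n+1})=z_n',\quad G_n(z_{n+1}')=z_n,\quad G_n(\tau_{n+1})=\sigma_n,\quad G_n(\sigma_n)=\tau_{n+2}.$$
So $G_n$ has a fixed point $\pi_n\in(\tau_{n+1},\sigma_n)$.

**Lemma 11.** For all $n\ge0$, $G_n'(\pi_n)<-1$. The function $|G_n'|$ is non-increasing on $[0,z_n)$ and non-decreasing on $(z_n',\tau_n]$.

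**Proof.** On $(z_{n+1}',z_n)$, the map $G_{n+1}$ has positive derivative and non-positive Schwarzian derivative. So $\phi=(G_{n+1}')^{-1/2}$ is convex there. The mean slopes of $G_{n+1}$ on the two sides of $\pi_n$ are
$$\frac{\pi_n}{\pi_n-z_{n+1}'}>1,\qquad\frac{\tau_n-\pi_n}{z_n-\pi_n}>1.$$
Hence $\phi<1$ somewhere on each side, and by convexity $\phi(\pi_n)<1$. This gives $G_n'(\pi_n)<-1$.

For $n=0$, the monotonicity statements follow from the concavity of $f$. Assume them for $n$. On $[0,z_{n+1})$, the value $G_n(t)$ decreases within $(z_n',\tau_n]$. So both factors of $|G_{n+1}'|=|G_n'|\cdot|G_n'\circ G_n|$ are non-increasing. Next,
$$(\log G_{n+1}')'(\pi_n)=\big(1+G_n'(\pi_n)\big)\,(\log|G_n'|)'(\pi_n)\ge0.$$
Thus $\phi'(\pi_n)\le0$. By convexity, $\phi$ is non-increasing on $(z_{n+1}',\pi_n]$, which contains $(z_{n+1}',\tau_{n+1}]$. Q.E.D.

The next proof uses a cone of non-negative, non-increasing functions. Eckmann and Epstein [8] used a cone of this kind at the Feigenbaum fixed point.

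**Theorem 3.** For these families, with $1\le\ell\le3$, every accumulation point satisfies
$$Q\ge\prod_{n\ge0}\big(1-H_n^{-1}\big)>0.$$
In particular, (3.3) and (3.4) hold for (1.3), for all $\alpha<\beta$ and all $\ell\in[1,3]$.

**Proof.** For $y=c_1-t$ with $0\le t\le\tau_n$, put
$$V_n(t)=\sum_{j<2^n}\frac{f^j(y)}{(f^j)'(y)}.$$
Then $V_n(0)=a_cQ_n$, and on $[0,\tau_{n+1}]$,
$$V_{n+1}(t)=V_n(t)-\frac{V_n(G_n(t))}{|G_n'(t)|}.$$

We claim that $V_n$ is non-negative and non-increasing. This holds for $V_0(t)=c_1-t$. If it holds for $V_n$, then by Lemma 11 the subtracted term is non-decreasing. So $V_{n+1}$ is non-increasing. Also $G_n(t)>t$ and $|G_n'(t)|\ge|G_n'(\pi_n)|>1$, so
$$V_{n+1}(t)\ge V_n(t)\big(1-|G_n'(t)|^{-1}\big)\ge0.$$

Now set $t=0$, and use $V_0(0)=c_1=a_c$ and $|G_n'(0)|=H_n>1$. The product is positive because $\sum H_n^{-1}<\infty$, by Lemma 9. Q.E.D.

## 6. Cascades starting from a period $p$ solution

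Let $f=f_{a_{p,c}}$. Let $J$ be a closed interval containing $U$ in its interior, with $f^i(J)\subset(0,1)\setminus U$ for $0<i<p$. For $a$ near $a_{p,c}$,
$$f_a^p|_J=(f_a^{p-1}\circ\Psi_a)(\varphi_a^\ell).$$
After an affine rescaling of $J$, with a reflection if necessary, this again has the form (1.2), with the same $\ell$. We say that a period $p$ cascade accumulates at $a_{p,c}$ if this parameter is an accumulation point of the rescaled family. Let $\epsilon_{p,m}$ and $\delta_{p,m}$ be the corresponding quantities.

**Theorem 4.** If $\ell\le3$, the series (1.4) converges absolutely at $a_{p,c}$. If also $Q\ne0$, then
$$\epsilon_{p,m}\simeq\frac{c_1-c_{p2^m+1}}{Q},\qquad\delta_{p,m}\simeq\frac{|(f^{p2^m})'(c_1)|}{\ell},$$
and $\delta_{p,m}$ obeys (3.4) and the last relation of (3.3). If $\ell>3$, then $|\epsilon_{p,m}|\ge C^{-m}$.

**Proof.** Apply Theorems 1 and 2 to the rescaled family. The derivatives of $f,\dots,f^{p-1}$ are bounded above and away from zero on $f(J)$, so absolute convergence carries over to (1.4). By the chain rule, the sum of the first $N$ terms of (1.4) is
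$$\partial_af_a^N(U)\big/(f^{N-1})'(c_1).\tag{6.1}$$
Passing to the rescaled family therefore multiplies $Q$ by $|(f^{p-1})'(c_1)|/|J|$. Up to $\simeq$, it multiplies $c_1-c_{p2^m+1}$ by the same factor, and leaves the derivative in the second formula unchanged. Q.E.D.

One class is transversal in every such cascade. Let $g$ be a one-humped $C^3$ map of $[0,1]$ with $g(0)=g(1)=0$, whose derivative vanishes only at its maximum. Consider the clipped maps $\min(g,a)$ with $a<\max g$.

Extend $g$ slightly beyond $[0,1]$, and fix the top by an affine change of $x$ which depends on $a$ and is the identity at $a_{p,c}$. This gives a flat-topped family of order $1$. Before the change, (6.1) equals $1$. The change alters its numerator by a bounded amount, while the modulus of its denominator tends to infinity. Hence $Q=1$.

## 7. Summary and discussion

The order of contact at the edges of the top decides how fast a cascade converges.

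1. For $1\le\ell<3$, transversal cascades converge with order $\lambda=(1+\sqrt{1+8\ell})/(2\ell)$, that is, $\log|\epsilon_{m+1}|/\log|\epsilon_m|\to\lambda$. The quadratic convergence of [2–4] is the endpoint $\ell=1$. Parabolic edges give $\lambda=(1+\sqrt{17})/4$ and $\delta_m\simeq\frac1{16}\exp(\Theta\lambda^m)$.
2. For $\ell=3$, transversal cascades have $\delta_{m+1}/\delta_m\to3^{6/5}$, and $|\epsilon_m|=3^{-3m^2/5+O(m)}$.
3. For $\ell>3$, the convergence is at most geometric.

This answers the suggestion of [4] within the class (1.2). If $|f'|$ stays away from zero right up to the top, then $\ell=1$. Every transversal cascade then superconverges, even without expansion.

Expansion outside a larger region, however, is not enough. Round the corners of a symmetric trapezoid, keeping it concave, so that it meets the top to fourth order. The rounding can be confined to an arbitrarily small neighbourhood of $U$. At an accumulation point the straight parts have slope greater than $1$ in modulus, since otherwise $f(x)\le x$ everywhere. Yet Theorem 2 excludes superconvergence.

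The closest nonlinear results concern other systems. For circle maps with a flat interval, Graczyk, Jonker, Świątek, Tangerman and Veerman [9] found a transition from degenerate to bounded geometry at order $2$; see [10] for unequal orders. The idea of playing the fixed length of the flat interval against a cross-ratio inequality, used in Lemma 8, comes from that theory. Here the recursion and the threshold are different, and the results extend to the parameter axis. Kozlovski and van Strien [11] proved superexponential scaling in phase space for unimodal maps with no flat top and one-sided orders $1$ and greater than $1$. They conjectured a parameter law for that class. The sum (1.4) is the usual transversality sum of one-dimensional dynamics [12].

Three questions are not settled here. We have not shown that $\delta_m$ converges when $\ell>3$. Theorem 3 verifies transversality only for the cascade starting from period one. Finally, edges of two different orders are not covered.

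## Appendix A. Proof of Lemma 2

For a monotone map $F$, put
$$B_F(x,y)=\partial_x\partial_y\log F[x,y]=\frac{F'(x)F'(y)}{(F(x)-F(y))^2}-\frac1{(x-y)^2}.$$
It satisfies $B_{F\circ G}(x,y)=B_G(x,y)+G'(x)G'(y)B_F(Gx,Gy)$. It is bounded for a $C^3$ diffeomorphism of a compact interval. For $F(x)=x^\ell$ it is non-positive: with $x/y=e^{2u}$, this is the inequality $\ell|\sinh u|\le|\sinh\ell u|$. Hence $B_f\le C$ on each branch.

Integrating $B_f\le C$ over $[x,y]\times[y,z]$ gives (a) for $k=1$. Multiplying along the orbit gives it for all $k$. In the same way, $f'(x)f'(y)/f[x,y]^2\le1+C(x-y)^2$ gives, under the hypothesis of (b),
$$|g'(x)g'(y)|\le C\,g[x,y]^2.\tag{A.1}$$

For $T=[x_0,x_1]$, let $\omega_T(y)=(y-x_0)^{-1}+(x_1-y)^{-1}$. Part (a) says that $\omega_T(y)\le C\,\omega_{gT}(gy)\,|g'(y)|$. If $L$ and $R$ are the components of $T\setminus M$, integration over $M$ gives
$$\log\Big(1+\frac{|M|}{|L|}\Big)+\log\Big(1+\frac{|M|}{|R|}\Big)\le2C\log(1+1/\kappa).$$
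This is the first claim of (b) for $j=0$.

For $x<y$ in $M$, apply (a) to the triples $(x_0,x,y)$ and $(x,y,x_1)$. It shows that $|g'(x)|$ and $|g'(y)|$ are both at least $c\frac{\kappa}{1+\kappa}\,g[x,y]$. By (A.1), both are then comparable to $g[x,y]$. So $|g'|$ varies by a bounded factor on $M$.

Applying these two conclusions to $f^{k-j}$ on $f^jT$, and using the chain rule, proves (b) for every $j$. Q.E.D.

## Appendix B. Proof of Lemma 7

On each branch, $\varphi_a(x)/\|x\|$ is a positive $C^2$ function of $(a,x)$. Hence $\partial_af_a$, $\partial_a^2f_a$ and $\partial_a\log|f_a'|$ are bounded near $a_c$, and $\xi$ is Lipschitz. Also $|f''/f'|\le C/\|x\|$.

Put $y_1=f_a(U)-t$ and $y_{j+1}=f_a(y_j)$, and let
$$\Delta_j=(f^{j-1})'(c_1),\qquad w_j=\frac{y_j-c_j}{\Delta_j},\qquad \eta_j=\frac{|y_j-c_j|}{\|c_j\|},\qquad W=(|s|+t)S_n.$$
Then $w_1=s\xi(c_0)-t+O(s^2)$. All the $c_j$ lie in $[c_2,c_1]\subset(0,1)$. So if $\eta_j$ is below a small fixed constant $\eta_*$, then $y_j$ lies in $[0,1]$ and has the symbol of $c_j$, and
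$$w_{j+1}=w_j\big(1+O(\eta_j)\big)+\frac{s\,\big(\xi(c_j)+O(\eta_j+|s|)\big)}{\Delta_{j+1}}.\tag{B.1}$$

Suppose that $\sum_{i<j}\eta_i\le\eta_*$, where $j\le2^n$. Then (B.1) gives $|w_i|\le CW$ for $i\le j$. If $j<2^n$, it follows that $\sum_{i\le j}\eta_i\le CWK_n=C\eta$. This is at most $\eta_*$ when $\eta$ is small. By induction, $|w_j|\le CW$ for $j\le2^n$, and $\sum_{j<2^n}\eta_j\le C\eta$.

The Cauchy–Schwarz inequality gives $S_nK_n\ge(2^n-1)^2$, so $2^n|s|=O(\eta)$. Summing (B.1), we obtain
$$w_{2^n}=sQ_n-t+O(\eta W).$$
Since $Y_n=d_n+\psi_n'(0)w_{2^n}$, this is the first formula. The second follows by summing $\log(f_a'(y_j)/f'(c_j))=O(\eta_j+|s|)$ over $1\le j<2^n$. Q.E.D.

## Appendix C. Proof of the existence of an accumulation point

Consider a continuous family $F_a:J_a\to J_a$, $a'\le a\le a''$, where $J_a$ contains $U$ in its interior. Assume that $F_a$ is constant on $U$ and strictly monotone, in opposite senses, on the two sides. Choose the orientation in which $F_a(U)$ is the maximum. Call the family *full* if:

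- $F_a$ sends both ends of $J_a$ to the left end;
- $F_a(U)$ is the right end of $U$ at $a'$, lies to the right of $U$ for $a>a'$, and is the right end of $J_a$ at $a''$.

The family $ah$, $\beta\le a\le1$, is full.

In a full family, the right branch has a unique fixed point $q_a$, which depends continuously on $a$. Let $\hat q_a$ be its preimage in the left branch. As $a$ goes from $a'$ to $a''$, the point $F_a^2(U)$ goes from the right end of $U$ to the left end of $J_a$.

Let $\tilde a''$ be the first parameter at which this point equals $\hat q_a$. Let $\tilde a'$ be the last earlier parameter at which it equals the left end of $U$. Then $F_a^2$ on $[\hat q_a,q_a]$ is a full family over $[\tilde a',\tilde a'']\subset(a',a'')$.

Repeating this step gives nested compact parameter intervals. At a common point the map can be renormalized by doubling infinitely often, so its symbolic sequence is $R^{*\infty}$. Q.E.D.
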